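\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[Asymptotic scaling for the Migdal--Kadanoff recursion]{Asymptotic scaling for the Migdal--Kadanoff recursion in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the weak coupling behaviour of the Migdal--Kadanoff recursion for two-dimensional spin systems and four-dimensional gauge theories. When the spins lie in a compact simple Lie group, a sphere, or any other irreducible symmetric space of compact type, we prove that all actions with a unique, nondegenerate minimum have the same continuum limits. We also prove that the mass gap, or string tension, obeys two-loop asymptotic scaling with a universal periodic amplitude. For $U(1)$ we prove that the correlation length is doubly exponential in the inverse coupling, and we find the exact asymptotics of its logarithm.
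\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the main results}
Fix an integer $r\ge2$. Let $M$ be either the circle $\R/2\pi\Z$, or an irreducible Riemannian symmetric space of compact type and dimension $d\ge2$. We call the second possibility the \emph{curved case}. It includes the spheres, the complex projective spaces, and every compact connected simple Lie group with a bi-invariant metric. Fix a point $o\in M$, and let $\mathcal G$ be the group generated by the geodesic symmetries and the identity component of the isometry group.

Let $\X$ be the space of real Lipschitz kernels $g$ on $M\times M$ which are invariant under $\mathcal G$. We write $g(y)=g(o,y)$ and $(f*g)(x,y)=\int f(x,z)g(z,y)\,dz$. On a group, $\X$ consists of the Lipschitz class functions with $g(y^{-1})=g(y)$, and $*$ is the usual convolution. A \emph{weight} is a kernel $g\in\X$ with $g\ge0$, $g(o)>0$ and $\int g(y)\,dy=1$. The Migdal--Kadanoff recursion \cite{Mig,Kad} is the map on weights
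\begin{equation}\label{e.R}
Rg:=\frac{(g^{*r})^r}{\int (g^{*r})^r}.
\end{equation}
Let $\lambda(g)$ be the norm of the integral operator $g$ on the mean-zero functions in $L^2(M)$. The \emph{mass} of a nonconstant weight is
\begin{equation}\label{e.m}
m(g):=-\lim_{n\to\infty}r^{-n}\log\lambda(R^ng).
\end{equation}
This limit exists and is positive, by Proposition~\ref{p.strong}.

The recursion has two interpretations. For the first, start from one edge, and $n$ times replace every edge by $r$ parallel paths of length $r$. The result is the two-dimensional diamond lattice, whose two poles are at distance $r^n$. Put a spin in $M$ at each vertex and the Boltzmann factor $g$ on each edge. The two pole spins then have joint density proportional to $R^ng$, and $\lambda(R^ng)$ is their maximal correlation. Thus $1/m(g)$ is the correlation length.

For the second, let $M$ be a group and let $r$ be the square of the block size. Then \eqref{e.R} is Migdal's recursion for the plaquette weight of a four-dimensional gauge theory, which is exact on suitable hierarchical lattices \cite{Ito84,MS87}. Here $\lambda(R^ng)$ is the largest modulus of a nontrivial normalized Wilson loop of area $r^n$, and $m(g)$ is the lowest string tension.

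Our subject is the limit of weak coupling. Let $S\in\X$ be smooth, with $S(y)>0$ for $y\ne o$ and
\[
S(\exp X)=\tfrac12|X|^2+S_4(X)+O(|X|^6),\qquad X\in T_oM\cong\R^d,
\]
where $S_4$ is a homogeneous quartic. We call the family of weights $w_\beta\propto e^{-\beta S}$ \emph{admissible}. Write $\mathrm{Ric}=\kappa\langle\cdot,\cdot\rangle$, so that $\kappa>0$ in the curved case and $\kappa=0$ on the circle. With $\xi$ a standard Gaussian vector in $\R^d$, set
\begin{equation}\label{e.cS}
b_1:=\frac{(r-1)\kappa}{6},\qquad c_S:=\frac\kappa6+\frac{4r}{d(r+1)}\E S_4(\xi).
\end{equation}
Let $p_t$ be the heat kernel of $\frac12\Delta$ on $M$. We also call the family $w_\beta=p_{1/\beta}$ admissible, with $c_S:=0$. In the curved case, let $|\mathrm{Rm}|^2=\sum R_{ijkl}^2$ be the squared norm of the curvature tensor, and set
\begin{equation}\label{e.alpha}
\omega:=\frac{|\mathrm{Rm}|^2}{d\kappa^2},\qquad
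\alpha:=\frac{\omega(r^2+5r+1)-(r^2+1)}{5(r^2-1)},\qquad
\tau(\beta):=\frac{\beta+c_S}{b_1}-\alpha\log\beta.
\end{equation}

\begin{thm}\label{t.main}
In the curved case there is a curve $(\Gamma(s),s\in\R)$ of nonconstant weights, continuous in the supremum norm and depending only on $M$ and $r$, with the following properties.
\begin{enumerate}
\item[(a)] $R\Gamma(s)=\Gamma(s-1)$. As $s\to\infty$, the $L^1$ distance from $\Gamma(s)$ to a heat kernel $p_{T(s)}$ with $T(s)\sim1/(b_1s)$ is $O(s^{-2})$.
\item[(b)] For every admissible family and every bounded interval $I$, there is a constant $C$ such that, for all large $\beta$,
\[
\|R^nw_\beta-\Gamma(\tau(\beta)-n)\|_\infty\le C/\beta\qquad\text{whenever }\tau(\beta)-n\in I.
\]
\item[(c)] The function $\Phi(s):=r^sm(\Gamma(s))$ is positive, continuous and $1$-periodic. For every admissible family, as $\beta\to\infty$,
\[
m(w_\beta)=\big(\Phi(\tau(\beta))+o(1)\big)\,\beta^{\alpha\log r}\,r^{-(\beta+c_S)/b_1}.
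\]
\end{enumerate}
\end{thm}

Part (a) is asymptotic freedom, part (b) is the existence and universality of the continuum limit, and part (c) is asymptotic scaling. There are no other massive continuum limits. Indeed, suppose that $\beta_j\to\infty$ and that the masses $r^{n_j}m(w_{\beta_j})$ stay in a compact subset of $(0,\infty)$. Then $\tau(\beta_j)-n_j$ is bounded by (c), so every limit point of $R^{n_j}w_{\beta_j}$ lies on $\Gamma$ by (b).

For the $O(N)$ model with $N\ge3$ we have $\kappa=N-2$ and $\omega=2/(N-2)$. Every simple group has $\omega=1$, and hence $\alpha=r/(r^2-1)$. For Wilson's $SU(N)$ weight $w_\beta(y)\propto\exp(\frac\beta N\operatorname{Re}\tr y)$ we have $\kappa=N^2/2$. Its string tension is therefore asymptotic to a positive periodic function of $\tau(\beta)$ times
\[
\beta^{\frac{r\log r}{r^2-1}}\exp\Big(-\frac{12\log r}{(r-1)N^2}\,\beta\Big).
\]

On the circle, the flow is stationary to every order in $1/\beta$. Our second result measures its nonperturbative drift.

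\begin{thm}\label{t.circle}
If $M=\R/2\pi\Z$, then for every admissible family, as $\beta\to\infty$,
\[
\log\frac1{m(w_\beta)}=\big(1+O(\beta^{-1})\big)\,\frac{r(r+1)\log r}{16\pi^4\beta^2}\,\exp\Big(\frac{2\pi^2(\beta+c_S)}{r+1}\Big).
\]
\end{thm}

Here $c_S=0$ for the Villain weight, and $c_S=-r/(2(r+1))$ for the cosine weight $w_\beta(y)\propto e^{\beta\cos y}$.

\subsection*{An aside: the formal limit $r\to1$}
This paragraph is not used later. For $M=SU(2)=S^3$, letting $r\to1$ formally in the scaling function of Theorem~\ref{t.main}(c) gives $\sqrt\beta\,e^{-3\beta}$. For the $O(4)$ model on $\Z^2$, the mass is shown in \cite{OAI4} to have order $\sqrt\beta\,e^{-\pi\beta}$. In this limit, the recursion reproduces the power of $\beta$ and replaces $\pi$ by $3$.

\subsection{Main ideas, earlier work, and outline}
Migdal \cite{Mig} derived asymptotic freedom from the recursion by a formal expansion, and Nauenberg and Toussaint \cite{NT} studied the flow for $SU(2)$ and $SU(3)$ by expansions and numerics. For $U(1)$, Jos\'e, Kadanoff, Kirkpatrick and Nelson \cite{JKKN} found numerically that the iterates quickly approach Villain's weights, which form an approximate line of fixed points.

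The first rigorous results in the critical dimension are due to Ito \cite{Ito85a,Ito85b}. He proved that the iterates converge to the constant weight for the Heisenberg model and for the groups $U(N)$ and $SU(N)$. M\"uller and Schiemann gave a general proof for compact groups \cite{MS88}. The work closest to ours is their paper \cite{MS87}. For $SU(2)$, with the Wilson and heat kernel actions, it constructs an asymptotically free continuum limit with positive string tension. Ito and Seiler \cite[Section~4]{IS} point out that abelian and nonabelian groups reach the same fixed point at very different speeds. Theorems~\ref{t.main} and~\ref{t.circle} determine the two speeds. We know of no earlier proof of such asymptotics for any $M$, or of the universality in Theorem~\ref{t.main}(b) beyond $SU(2)$.

Continuum limits for a different hierarchical $O(N)$ model, of Dyson type, are studied in \cite{GK,PR}. The recent preprints \cite{OAI3,OAI4} treat the $O(3)$ and $O(4)$ models on $\Z^2$. These works do not concern the recursion \eqref{e.R}, and we do not use them.

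Our approach is to view \eqref{e.R} as a difference scheme for an ordinary differential equation, namely
\[
\frac{d\beta}{dn}=-b_1-\frac{\alpha b_1^2}{\beta}\quad\text{(curved case)},\qquad
\frac{d\beta}{dn}=-\frac{8\pi^2}{r}\beta^2e^{-2\pi^2\beta/(r+1)}\quad\text{(circle)}.
\]
In Euclidean space every centred Gaussian is a fixed point of $R$. On $M$, heat kernels give approximate solutions with an explicit truncation error. As in numerical analysis \cite{LR}, we combine this consistency with a stability estimate. We diagonalize the linearization at a Gaussian by Hermite polynomials, as Bleher and Sinai \cite{BS} did for Dyson's model.

Two observations keep the proof short. First, the numerator of \eqref{e.R} is a polynomial map with bounded coefficients in a simple scale-dependent norm, so large fields need no separate treatment. Second, on the circle the drift is much smaller than the truncation error, but much larger than its square. It can therefore be computed exactly by first order perturbation theory.

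Section~\ref{s.strong} treats strong coupling. Section~\ref{s.local} proves consistency and analyses the linearization, and Section~\ref{s.run} derives the equation for the running coupling. The two theorems are proved in Sections~\ref{s.main} and~\ref{s.circle}. Section~\ref{s.ext} discusses extensions, and Appendix~\ref{s.app} collects the facts we need about heat kernels.

\subsection{Notation}
Any two points of $M$ are exchanged by a geodesic symmetry. Hence kernels in $\X$ are symmetric and $*$ is commutative. A function on $\R^d$ is \emph{invariant} if it is invariant under the stabilizer of $o$ in $\mathcal G$. Invariant functions are even, and by irreducibility every invariant quadratic form is a multiple of $|x|^2$.

We write $\gamma_t$ for the centred Gaussian density on $\R^d$ with covariance $tI$, and put $\gamma=\gamma_1$ and $v=r/(r+1)$. For $h\in\X$, regarded as a function on $M$, let
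\[
\|h\|_t:=\|h\|_1+t^{d/2}\|h\|_\infty+t^{(d+1)/2}\Lip(h).
\]
Error terms for kernels, functionals and operators on $\X$ refer to this norm. The parameter $t$ is always small. The constants $c,C>0$ may depend on $M$, $r$, the action, and the parameter $K$ when it is present.

\section{The strong coupling regime}\label{s.strong}

In this section we show that $m$ is well defined and continuous. Convergence to the constant weight is known for groups and spheres \cite{Ito85a,Ito85b,MS88}. We include a proof, by a Mermin--Wagner shift, which covers every $M$.

\begin{prop}\label{p.strong}
For every nonconstant weight $g$, the limit \eqref{e.m} exists in $(0,\infty)$, and $m(Rg)=r\,m(g)$. The function $m$ is continuous on the nonconstant weights, for the supremum norm.
\end{prop}

\begin{proof}
In this proof we normalize the volume of $M$ to be $1$. If $Rg$ is constant, then so is $g^{*r}$, and $\lambda(g)^r=0$. Thus $R$ preserves nonconstancy.

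We first show that $R^ng\to1$ uniformly. If $g(x,y)>0$ at distances less than $a$, then $Rg(x,y)>0$ at distances less than $ra$. So we may assume that $g>0$. Fix a norm on the Lie algebra of $\mathcal G$, and for $Y$ in this algebra put
\[
\delta_Yf(x,y)=f(x,e^Yy)+f(x,e^{-Y}y)-2f(x,y).
\]
Let $\Lambda(g)$ be the least constant such that $\delta_Y\log g\ge-\Lambda(g)|Y|^2$ for all $Y$. By invariance,
\[
\delta_Y(f*g)(x,y)=-\int\big(f(x,e^Yz)-f(x,z)\big)\big(g(e^Yz,y)-g(z,y)\big)\,dz.
\]
This is $O(|Y|^2)$ for Lipschitz kernels, so $\Lambda(Rg)<\infty$. We may therefore assume that $\Lambda=\Lambda(g)<\infty$. Write $\varphi=\log g$. If $y$ maximizes $\varphi$, then $\varphi(e^Yy)\ge\varphi(y)-\Lambda|Y|^2$. Every point is of the form $e^Yy$ with $|Y|\le C$, so $\max\varphi-\min\varphi\le C\Lambda$.

Fix $z_0=x$ and $z_r=y$, and give $(z_1,\dots,z_{r-1})$ the density proportional to $\prod_ig(z_{i-1},z_i)$. The substitution $z_i\mapsto e^{iY/r}z_i$ gives
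\[
g^{*r}(x,e^Yy)=\int\prod_{i=1}^rg(z_{i-1},e^{Y/r}z_i)\,dz_1\cdots dz_{r-1}.
\]
Applying Jensen's inequality for $Y$ and for $-Y$, we obtain
\[
\delta_Y\log g^{*r}(x,y)\ge\sum_{i=1}^r\E\,\delta_{Y/r}\varphi(z_{i-1},z_i).
\]
Each function $\delta_{Y/r}\varphi+\Lambda|Y|^2/r^2$ is nonnegative. Also $z_1$ has density at least $e^{-C\Lambda}$, and $\int\delta_{Y/r}\varphi(x,z)\,dz=0$. The sum is thus at least $-(r-e^{-C\Lambda})\Lambda|Y|^2/r^2$. Hence $\Lambda(Rg)\le(1-e^{-C\Lambda}/r)\Lambda$. It follows that $\Lambda(R^ng)\to0$, and so $R^ng\to1$.

Now suppose that $g=1+k$ with $0<\|k\|_\infty<\delta$, and put $\lambda=\lambda(g)$ and $u=k^{*r}$. The operator $u$ has norm $\lambda^r$. Moreover $\|u\|_\infty\le\delta^r$ and $\|u\|_2\le\lambda^{r-1}\delta$. We have $(g^{*r})^r=1+ru+w$ with $|w|\le Cu^2$, so the operator $w$ has norm at most $\|w\|_1\le C\delta^2\lambda^r$. For a small fixed $\delta$, this gives
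\[
\|Rg-1\|_\infty<\delta,\qquad\lambda(g)^r\le\lambda(Rg)\le2r\lambda(g)^r.
\]
On this punctured ball, therefore,
\[
m(g)=-\log\lambda(g)-\sum_{n\ge0}r^{-n-1}\log\frac{\lambda(R^{n+1}g)}{\lambda(R^ng)^r}.
\]
The series converges uniformly and its terms are continuous. Also $m(g)\ge-\log(2r\delta)>0$. Every orbit enters the ball and $R$ is continuous, so the proposition follows.
\end{proof}

\section{The recursion near the heat kernel}\label{s.local}

\subsection{Smoothness and the marginal direction}
Directly from the definitions,
\begin{equation}\label{e.alg}
\|f*g\|_t\le\|f\|_1\|g\|_t,\qquad\|fg\|_t\le t^{-d/2}\|f\|_t\|g\|_t.
\end{equation}
Let $Pg=(g^{*r})^r$ and $Z_t=\int Pp_t=\int p_{rt}^r$. By Appendix~\ref{s.app}, $Z_t\asymp t^{-d(r-1)/2}$ and $\|(t\partial_t)^kp_t\|_t\le C_k$. By \eqref{e.alg}, $P/Z_t$ is a polynomial map on $(\X,\|\cdot\|_t)$ whose coefficients are bounded uniformly in $t$. So there is $\delta>0$ such that $R=P/\int P$ is defined on the ball $\|g-p_t\|_t\le\delta$ of $\X$, and
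\begin{equation}\label{e.smooth}
\|DR(g)\|+\|D^2R(g)\|\le C\qquad\text{on this ball.}
\end{equation}
The derivative $A_t:=DR(p_t)$ is given by
\begin{equation}\label{e.A}
A_th=L_th-Rp_t\int L_th,\qquad L_th:=\frac{DP(p_t)h}{Z_t}=\frac{r^2}{Z_t}\,p_{rt}^{r-1}\,(p_{(r-1)t}*h).
\end{equation}
In particular $\|A_th\|_t+\|L_th\|_t\le C\|h\|_1$. The operator $L_t$ is symmetric for the symmetric bilinear form $\langle f,h\rangle_t:=\int(p_{(r-1)t}*f)\,h$.

Put $\psi_t=t\partial_tp_t$ and $c_0=d/(2(r+1))$, and define
\begin{equation}\label{e.ell}
\ell_t(h):=\frac{\langle\psi_t+c_0p_t,h\rangle_t}{\langle\psi_t+c_0p_t,\psi_t\rangle_t},\qquad\Pi_th:=h-\ell_t(h)\psi_t.
\end{equation}
The functional $\ell_t$ measures the component of $h$ along the curve of heat kernels. In the variable $x$ given by $y=\exp(\sqrt t\,x)$, the kernel $t^{d/2}p_{(r-1)t}*(\psi_t+c_0p_t)$ tends to $\gamma_r(x)(|x|^2-dv)/(2r^2)$. Since $\gamma\gamma_r\propto\gamma_v$, the Euclidean analogue of $\ell_t$ is
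\[
\ell(\gamma f):=\frac1{dv^2}\int f(x)(|x|^2-dv)\gamma_v(x)\,dx.
\]
Gaussian integration by parts gives
\begin{equation}\label{e.hom}
\ell(\gamma f)=\frac{2k\,v^{k-1}}{d}\,\E f(\xi)\qquad\text{for a homogeneous polynomial $f$ of degree $2k$.}
\end{equation}
By the expansions in Appendix~\ref{s.app}, the denominator in \eqref{e.ell} has order $t^{-d/2}$, and $|\ell_t(h)|\le C\|h\|_1$. In the notation \eqref{e.resc}, we also have $\ell_t((\gamma f)^{[t]})=\ell(\gamma f)+O(t)$ for each invariant polynomial $f$. Finally, each of $p_t,\psi_t,\ell_t,\Pi_t,A_t$ changes by $O(|t'/t-1|)$ when $t$ is replaced by $t'\in[t/2,2t]$. We use this last fact without further comment.

\subsection{Consistency}
Write $\beta=1/t$, and define
\[
t^+:=\frac1{\beta-b_1},\qquad e_t:=Rp_t-p_{t^+},\qquad\mu:=\frac{2\pi^2}{r+1},\qquad\nu:=\frac{2\pi^2(r-1)}{r^2}.
\]
Note that $t^+=t$ on the circle. The two cases can be handled together if we set
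\[
\eta(t)=t,\quad\zeta(t)=t^2\quad\text{(curved case)},\qquad\eta(t)=\zeta(t)=\beta e^{-\nu\beta}\quad\text{(circle)}.
\]
In both cases $\zeta\le\eta\le t$ and $t^+/t=1+O(\eta)$.

\begin{lemma}\label{l.cons}
We have $\|e_t\|_t+\|t\partial_te_t\|_t\le C\zeta$ and $t\partial_t\log Z_t=-d(r-1)/2+O(\eta)$. Moreover,
\[
\beta\,\ell_t(e_t)=\begin{cases}\alpha b_1^2\,t+O(t^2)&\text{in the curved case,}\\[2pt]
\frac{8\pi^2}{r}\beta^2e^{-\mu\beta}\big(1+O(e^{-c\beta})\big)&\text{on the circle.}\end{cases}
\]
\end{lemma}

\begin{proof}
Consider first the curved case. The families $p_{t^+}$ and $Rp_t=p_{rt}^r/Z_t$ have expansions in the sense of Appendix~\ref{s.app}. The number $t^{d(r-1)/2}Z_t$ has a differentiable expansion in powers of $t$, with positive leading term, which gives the claim about $Z_t$.

Apply \eqref{e.formal} with $\sigma=r$ and with $\sigma=1/(1-b_1t)$. As formal series in $t$,
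\[
\frac{Rp_t}{p_{t^+}}\propto\exp\Big(t\Big(\frac{(r-1)\kappa}{12}-\frac{b_1}2\Big)|x|^2+t^2Q_*(x)+O(t^3)\Big),
\]
where $Q_*=\frac{r-1}{360}Q+(r^2-1)a_1|x|^2$. The first term in the exponent vanishes by \eqref{e.cS}. Both kernels have mass one, so
\[
e_t=t^2\big(\gamma\cdot(Q_*+\mathrm{const})\big)^{[t]}+O(t^3).
\]
Expansions may be differentiated, so both $e_t$ and $t\partial_te_t$ are $O(t^2)$. By \eqref{e.hom} and \eqref{e.q},
\[
\ell(\gamma Q_*)=\frac{(r-1)vq}{90}+\frac{(r^2-1)(2q-5\kappa^2)}{540}
=b_1^2\,\frac{r(2+3\omega)+(r+1)^2(\omega-1)}{5(r^2-1)}=\alpha b_1^2.
\]
This proves the lemma in the curved case.

On the circle, $p_t(y)=\sum_{j\in\Z}\gamma_t(y+2\pi j)$. For $k\in\Z^r$ let
\[
\bar k=\frac1r\sum_ik_i,\qquad W(k)=\frac1{r^2}\sum_{1\le i<j\le r}(k_i-k_j)^2.
\]
Completing the square gives $\prod_i\gamma_{rt}(y+2\pi k_i)=z_te^{-2\pi^2\beta W(k)}\gamma_t(y+2\pi\bar k)$, where $z_t$ is a constant times $t^{-(r-1)/2}$. Hence
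\begin{equation}\label{e.bumps}
Pp_t=z_t\sum_{k\in\Z^r/\Z(1,\dots,1)}e^{-2\pi^2\beta W(k)}\,p_t(\cdot+2\pi\bar k).
\end{equation}
The zero class contributes $z_tp_t$. The form $W$ is positive definite on the quotient lattice, and $2\pi^2W\ge\nu$ on all other classes. Applying $t\partial_t$ to their terms costs a factor $O(\beta)$. This proves the first two claims, and shows that $Z_t/z_t=1+O(e^{-\nu\beta})$.

For the last claim, the semigroup property gives
\[
\langle\psi_t+c_0p_t,\,p_t(\cdot+a)\rangle_t=\sum_{j\in\Z}\frac{\beta(a+2\pi j)^2}{2(r+1)^2}\,\gamma_{(r+1)t}(a+2\pi j).
\]
The same computation shows that the denominator in \eqref{e.ell} is
$\gamma_{(r+1)t}(0)(1+O(e^{-c\beta}))/(2(r+1)^2)$.
In particular $\ell_t(p_t)=O(\beta e^{-\mu\beta})$. Inserting these formulas in \eqref{e.bumps}, we find
\[
\ell_t\Big(\frac{Pp_t}{z_t}-p_t\Big)=\big(1+O(e^{-c\beta})\big)\sum_{k\in\Z^r\text{ nonconstant}}4\pi^2\beta\,\bar k^2\,e^{-\mu\beta H(k)},
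\]
where, with $k_0:=0$,
\[
H(k):=(r+1)W(k)+\bar k^2=\frac1r\sum_{0\le i<j\le r}(k_i-k_j)^2.
\]
For $k\ne0$ the last sum has at least $r$ nonzero terms, so $H(k)\ge1$. Equality holds exactly when one of $k_0,\dots,k_r$ differs by one from a common value of the others. Among nonconstant $k$, this leaves the $2r$ signed unit vectors, each of which has $\bar k^2=r^{-2}$. The sum over $k$ is therefore $\frac{8\pi^2}r\beta e^{-\mu\beta}(1+O(e^{-c\beta}))$. The claim now follows from
\[
e_t=\frac{z_t}{Z_t}\Big(\frac{Pp_t}{z_t}-p_t\Big)+\Big(\frac{z_t}{Z_t}-1\Big)p_t.\qedhere
\]
\end{proof}

\subsection{The linearized recursion}
We next show that $A_t$ almost preserves $\ell_t$ and contracts its kernel.

\begin{lemma}\label{l.lin}
For all $h\in\X$ we have $|\ell_t(A_th)-\ell_t(h)|\le C\eta\|h\|_t$. Let $B_t:=\Pi_tA_t\Pi_t$. There are $\theta_0\in(0,1)$ and norms $|\cdot|_t$ on $\X$ such that, for small $t$ and $t'\in[t/2,2t]$,
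\[
\|h\|_t\le|h|_t\le C\|h\|_t,\qquad|B_th|_t\le\theta_0|h|_t,\qquad|h|_{t'}\le(1+C|t'/t-1|)\,|h|_t.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l.cons} gives $Rp_t=p_t+O(\eta)$ and $t\partial_tRp_t=\psi_t+O(\eta)$. Since $P$ is homogeneous of degree $r^2$, and $d(r-1)/2=(r^2-1)c_0$, we obtain
\[
L_tp_t=r^2p_t+O(\eta),\qquad L_t\psi_t=Z_t^{-1}\,t\partial_t(Z_tRp_t)=\psi_t-(r^2-1)c_0p_t+O(\eta).
\]
Thus $L_t(\psi_t+c_0p_t)=\psi_t+c_0p_t+O(\eta)$. By the symmetry of $L_t$, it follows that $\ell_t(L_th)=\ell_t(h)+O(\eta\|h\|_t)$. Taking $h=p_t$ shows that $\ell_t(p_t)=O(\eta)$, and hence $\ell_t(Rp_t)=O(\eta)$. The first claim follows from \eqref{e.A}.

We turn to the Euclidean operators
\[
Lh=r^2\,\frac{\gamma}{\gamma_r}\,(\gamma_{r-1}*h),\qquad Ah=Lh-\gamma\int Lh,\qquad h\in L^1(\R^d).
\]
We have $L(\gamma f)(x)=r^2\gamma(x)\,\E f\big(x/r+\sqrt{1-1/r}\,\xi\big)$. This is $r^2\gamma$ times the Mehler operator with parameter $1/r$ on $L^2(\gamma_v)$. So $L$ multiplies $\gamma f$ by $r^{2-k}$ when $f$ is a Hermite polynomial of degree $k$ for $\gamma_v$. Also $\ell(Lh)=\ell(h)$, by Fubini's theorem.

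Let $h$ be invariant, with $\ell(h)=0$. Then $f=Lh/\gamma$ satisfies $|f(x)|\le C\|h\|_1e^{|x|^2/(2r)}$, so $\|f\|_{L^2(\gamma_v)}\le C\|h\|_1$. The odd Hermite components of $f$ vanish. Its second component is invariant, hence a multiple of $|x|^2-dv$, and it vanishes because $\ell(\gamma f)=0$. By Cauchy--Schwarz, $\|\gamma u\|_1\le C\|u\|_{L^2(\gamma_v)}$ for all $u$. So $L^nh$ is a multiple of $\gamma$ plus a term of $L^1$ norm at most $Cr^{-2n}\|h\|_1$. Since $A\gamma=0$, we have $A^nh=L^nh-\gamma\int L^nh$, and therefore
\begin{equation}\label{e.gap}
\|A^nh\|_1\le Cr^{-2n}\|h\|_1.
\end{equation}

To transfer this bound to $M$, let $t_j\to0$, and let $f_j\in\X$ have bounded norms $\|f_j\|_{t_j}$. Write $f_j\rightsquigarrow f$ if $t_j^{d/2}f_j(\exp(\sqrt{t_j}\,x))\to f(x)$ locally uniformly. By Arzel\`a--Ascoli this holds along a subsequence, with $f$ invariant and $\|f\|_1\le\liminf\|f_j\|_1$.

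Under this rescaling, distance, volume and the heat kernel converge locally uniformly to their Euclidean counterparts. By Appendix~\ref{s.app}, the heat kernel factors in \eqref{e.A} and \eqref{e.ell}, once normalized, have uniformly small mass outside large rescaled balls. Hence $f_j\rightsquigarrow f$ implies
\[
\ell_{t_j}(f_j)\to\ell(f),\qquad A_{t_j}f_j\rightsquigarrow Af,\qquad\|A_{t_j}f_j\|_1\to\|Af\|_1.
\]
Apply this $n-1$ times to an arbitrary bounded sequence $f_j\in\ker\ell_{t_j}$. Then use \eqref{e.gap} and the bound $\|A_th\|_t\le C\|h\|_1$. For each $n\ge2$ we get $\limsup_{t\to0}\|A_t^n\Pi_t\|\le Cr^{-2n}$, with $C$ independent of $n$.

By the first claim, $B_t^n=A_t^n\Pi_t+O(\eta)$ for each fixed $n$. So there is $n_0$ with $\|B_t^{n_0}\|\le1/2$ for all small $t$. The choices $\theta_0=2^{-1/n_0}$ and $|h|_t=\sum_{k=0}^{n_0-1}\theta_0^{-k}\|B_t^kh\|_t$ have the required properties.
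\end{proof}

\section{The running coupling}\label{s.run}

In this section we attach a coupling to each iterate and show that it solves a discretization of the equations in the introduction. The first lemma defines the coupling.

\begin{lemma}\label{l.coord}
If $u=g-p_t$ has sufficiently small norm, then there is $t'$ such that $\ell_{t'}(g-p_{t'})=0$ and
\[
t'/t-1=\ell_t(u)+O(\|u\|_t^2),\qquad g-p_{t'}=\Pi_tu+O(\|u\|_t^2).
\]
\end{lemma}

\begin{proof}
For $t'=(1+a)t$ with $|a|\le1/2$ we have $p_{t'}=p_t+a\psi_t+O(a^2)$. Hence
\[
\ell_{t'}(g-p_{t'})=\ell_t(u)-a+O(a^2+|a|\,\|u\|_t).
\]
By the intermediate value theorem, this vanishes for some $a=\ell_t(u)+O(\|u\|_t^2)$.
\end{proof}

Say that a weight $g$ is \emph{$K$-prepared at $t_0$} if $\|g-p_{t_0}\|_{t_0}\le Kt_0$ and $\ell_{t_0}(g-p_{t_0})=0$.

\begin{lemma}\label{l.init}
For every admissible family there is $K$ such that, for large $\beta$, the weight $w_\beta$ is $K$-prepared at some $t_0$ with $1/t_0=\beta+c_S+O(1/\beta)$.
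\end{lemma}

\begin{proof}
This is trivial for the heat kernel. Otherwise let $t=1/\beta$. The action is at least a constant times the squared distance from $o$. Taylor's formula for $S$ and $\nabla S$ therefore gives
\[
w_\beta=\big(\gamma\cdot(1-tS_4+t\cdot\mathrm{const})\big)^{[t]}+O(t^2).
\]
By \eqref{e.formal}, the same formula holds for $p_t$ with $-S_4$ replaced by $\kappa|x|^2/12$ and a different constant. Thus $w_\beta-p_t=O(t)$, and by \eqref{e.hom},
\[
\ell_t(w_\beta-p_t)=-t\Big(\frac{4v}d\E S_4(\xi)+\frac\kappa6\Big)+O(t^2)=-c_St+O(t^2).
\]
Now apply Lemma~\ref{l.coord}.
\end{proof}

\begin{prop}\label{p.track}
Given $K$, there are $C$ and $\theta\in(0,1)$ such that the following holds for every sufficiently small $t_*>0$. Let $g$ be $K$-prepared at $t_0\le t_*$. Then there are numbers $t_n=1/\beta_n$, defined up to and including the first index $n_*\le\infty$ with $t_{n_*}>t_*$, such that $h_n:=R^ng-p_{t_n}$ satisfies
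\begin{equation}\label{e.tube}
\|h_n\|_{t_n}\le C\big(\theta^nt_0+\zeta(t_n)\big),\qquad\theta^nt_0\le t_n.
\end{equation}
For $n<n_*$ we have $t_{n+1}/t_n=1+O(t_n)$ and
\begin{equation}\label{e.flow}
\beta_{n+1}=\beta_n-b_1-\beta_n\ell_{t_n}(e_{t_n})+O\big(\theta^nt_0+\beta_n\eta(t_n)\zeta(t_n)\big).
\end{equation}
The implied constants do not depend on $t_*$.
\end{prop}

\begin{proof}
Fix $\theta\in(\theta_0,1)$. For a constant $C_1$ chosen below, we prove by induction that
\begin{equation}\label{e.ind}
\ell_{t_n}(h_n)=0,\qquad|h_n|_{t_n}\le\theta^n|h_0|_{t_0}+C_1\zeta(t_n),\qquad\theta^nt_0\le t_n.
\end{equation}
Assume this for some $n$ with $t=t_n\le t_*$, and write $h=h_n$ and $\beta=\beta_n$. Then $\|h\|_t\le Ct$. By \eqref{e.smooth},
\[
u:=R^{n+1}g-p_{t^+}=e_t+A_th+O(\|h\|_t^2).
\]
Apply Lemma~\ref{l.coord} at $t^+$ to obtain $t_{n+1}=(1+a)t^+$. By Lemmas~\ref{l.cons} and~\ref{l.lin},
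\[
a=\ell_t(e_t)+O\big(\eta\zeta+\eta\|h\|_t+\|h\|_t^2\big).
\]
We have $\beta_{n+1}=(\beta-b_1)/(1+a)$ and $b_1=O(\beta\eta)$, so
\[
\beta_{n+1}=\beta-b_1-\beta\ell_t(e_t)+O\big(\beta(\eta\zeta+\eta\|h\|_t+\|h\|_t^2)\big).
\]
Together with \eqref{e.ind} and $\zeta\le\eta\le t$, this gives \eqref{e.flow}. In particular $\beta_{n+1}=\beta-b_1+O(t)$. In both cases, it follows that $t_{n+1}/t$ and $\zeta(t_{n+1})/\zeta(t)$ are $1+O(t)$.

Lemma~\ref{l.coord} also gives $h_{n+1}=\Pi_{t^+}u+O(\|u\|_t^2)=B_th+O(\zeta)+O(t\|h\|_t)$. Therefore
\[
|h_{n+1}|_{t_{n+1}}\le(\theta_0+Ct)|h|_t+C_0\zeta(t).
\]
Here $C_0$ comes only from the bound on $e_t$, and does not depend on $C_1$ once $t_*$ is small. Take $C_1=2C_0/(1-\theta)$. Then \eqref{e.ind} holds for $n+1$ if $t_*$ is small enough.
\end{proof}

\section{The continuum limit and the proof of Theorem \ref{t.main}}\label{s.main}

Throughout this section we are in the curved case. The function
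\[
F(\beta):=\frac{\beta}{b_1}-\alpha\log\beta
\]
is increasing for large $\beta$. For large $s$, define $T(s)$ by $F(1/T(s))=s$, so that $T(s)\sim1/(b_1s)$. Say that a weight $g$ is \emph{$K$-close to level $s$} if
\[
\|g-p_{T(s)}\|_{T(s)}\le K\,T(s)^2.
\]

\subsection{Approximation and stability}
We first show that orbits follow the solution of the differential equation.

\begin{lemma}\label{l.level}
Given $K$, there are $K'$ and $s_*$ with the following property. Let $g$ be $K$-prepared at $t_0$, with $t_0$ small, and let $|F(1/t_0)-s|\le Kt_0$. Then $R^ng$ is $K'$-close to level $s-n$ for all integers $n$ with $s/2\le n\le s-s_*$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p.track} and Lemma~\ref{l.cons}, for $n<n_*$,
\[
\beta_{n+1}=\beta_n-b_1-\alpha b_1^2t_n+O(\theta^nt_0+t_n^2).
\]
Since $F'(\beta_n)=1/b_1-\alpha t_n$, the terms of order $t_n$ cancel in
\[
F(\beta_{n+1})-F(\beta_n)=-1+O(\theta^nt_0+t_n^2).
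\]
For $t_*$ small we have $\beta_{n+1}\le\beta_n-b_1/2$. Hence $n_*<\infty$, $t_0\le t_n$, and $\sum_{k<n}t_k^2\le Ct_n$. Summing, we get $F(\beta_n)=s-n+O(t_n)$ for $n\le n_*$. In particular $s-n_*$ is bounded, and we take $s_*$ larger than this bound.

For $n\le s-s_*$ it follows that $\beta_n=1/T(s-n)+O(t_n)$, that is, $t_n/T(s-n)=1+O(t_n^2)$. By \eqref{e.tube},
\[
\|R^ng-p_{T(s-n)}\|_{T(s-n)}\le C\big(\theta^nt_0+T(s-n)^2\big).
\]
If $n\ge s/2$, then $\theta^nt_0\le CT(s)^2\le CT(s-n)^2$.
\end{proof}

The next lemma says that two orbits which pass through the same levels merge.

\begin{lemma}\label{l.stab}
Given $K$, there are $C$ and $s_*$ with the following property. Suppose that $s-N\ge s_*$, and that $R^ng$ and $R^n\tilde g$ are $K$-close to level $s-n$ for $0\le n\le N$. Then
\[
\|R^Ng-R^N\tilde g\|_{T(s-N)}\le C\,T(s).
\]
\end{lemma}

\begin{proof}
In this proof put $t_n=T(s-n)$. Then $1/t_{n+1}=1/t_n-b_1+O(t_n)$, so $t_{n+1}/t_n^+=1+O(t_n^2)$. Let $u_n=R^ng-R^n\tilde g$. By \eqref{e.smooth}, $u_{n+1}=\tilde A_nu_n$, where the averaged derivative $\tilde A_n$ satisfies $\tilde A_n=A_{t_n}+O(t_n^2)$.

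Let $v_n=t_n\psi_{t_n}$. Since $dt^+/dt=(t^+/t)^2$, Lemma~\ref{l.cons} gives
\[
A_t(t\psi_t)=t^2\partial_t(p_{t^+}+e_t)=t^+\psi_{t^+}+O(t^3).
\]
Hence $\tilde A_nv_n=v_{n+1}+O(t_n^3)$.

Write $u_n=a_nv_n+k_n$ with $\ell_{t_n}(k_n)=0$, so that $a_n=\ell_{t_n}(u_n)/t_n$. By Lemma~\ref{l.lin},
\[
\ell_{t_{n+1}}(\tilde A_nk_n)=O(t_n|k_n|_{t_n}),\qquad\Pi_{t_{n+1}}\tilde A_nk_n=B_{t_n}k_n+O(t_n|k_n|_{t_n}).
\]
Fix $\theta\in(\theta_0,1)$. For $s_*$ large, we deduce that for some constant $C_2$,
\begin{align*}
|a_{n+1}|&\le(1+C_2t_n^2)|a_n|+C_2|k_n|_{t_n},\\
|k_{n+1}|_{t_{n+1}}&\le\theta|k_n|_{t_n}+C_2t_n^3|a_n|.
\end{align*}
The quantity $|a_n|+\frac{C_2}{1-\theta}|k_n|_{t_n}$ therefore grows by a factor of at most $1+Ct_n^2$ at step $n$. Initially it is $O(t_0)$, because $\|u_0\|_{t_0}\le2Kt_0^2$. Since $\sum_nt_n^2\le C$, it is still $O(t_0)$ at time $N$.
\end{proof}

\subsection{The proof of Theorem \ref{t.main}}
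\begin{proof}
We first construct $\Gamma$. For $s\ge s_*$, with $s_*$ large, let
\[
\Gamma_N(s):=R^Np_{T(s+N)}.
\]
Suppose that $N'\ge N\ge s$. By Lemma~\ref{l.level}, the orbits of $p_{T(s+N)}$ and $p_{T(s+N')}$ are both $K'$-close to the levels $s+k$, at times $N-k$ and $N'-k$ respectively, for all integers $0\le k\le(N-s)/2$. Lemma~\ref{l.stab} then gives
\[
\|\Gamma_N(s)-\Gamma_{N'}(s)\|_{T(s)}\le C/N.
\]
So $\Gamma_N$ converges locally uniformly to a continuous curve $\Gamma$ in $\X$. Each $\Gamma(s)$ is nonnegative, has mass one, and is $K'$-close to level $s$. Its value at $o$ is thus at least $c\,T(s)^{-d/2}$, so it is a nonconstant weight if $s_*$ is large.

From $R\Gamma_N(s+1)=\Gamma_{N+1}(s)$ we get $R\Gamma(s+1)=\Gamma(s)$. We use this identity to extend $\Gamma$ to all of $\R$. The extension is continuous and consists of nonconstant weights. This proves (a).

Now let $w_\beta$ be admissible, and write $\tau=\tau(\beta)$. By Lemma~\ref{l.init}, $w_\beta$ is prepared at some $t_0$ with $F(1/t_0)=\tau+O(t_0)$. Enlarge $K'$ and $s_*$ if necessary. By Lemma~\ref{l.level}, the weights $R^nw_\beta$ and $\Gamma(\tau-n)=R^n\Gamma(\tau)$ are both $K'$-close to level $\tau-n$ for $\tau/2\le n\le\tau-s_*$. Applying Lemma~\ref{l.stab} from time $\lceil\tau/2\rceil$ onwards, we obtain for these $n$
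\[
\|R^nw_\beta-\Gamma(\tau-n)\|_{T(\tau-n)}\le C/\beta.
\]
This proves (b) when $I\subset[s_*,\infty)$. For a general $I$, we apply $R$ a fixed number of further times. This preserves the estimate, because $R$ is Lipschitz for the supremum norm on uniformly bounded sets of weights. (The denominator in \eqref{e.R} is bounded below, by Jensen's inequality.)

Finally, Proposition~\ref{p.strong} shows that $\Phi$ is positive and continuous, and that
\[
\Phi(s-1)=r^{s-1}m(R\Gamma(s))=\Phi(s).
\]
Take $n=\lfloor\tau\rfloor$. By (b), the continuity of $m$, and the compactness of $\Gamma([0,1])$,
\[
m(w_\beta)=r^{-n}m(R^nw_\beta)=r^{-n}\big(m(\Gamma(\tau-n))+o(1)\big)=r^{-\tau}\big(\Phi(\tau)+o(1)\big).
\]
By \eqref{e.alpha}, this is (c).
\end{proof}

\section{The abelian case and the proof of Theorem \ref{t.circle}}\label{s.circle}

On the circle we count the steps needed to leave the weak coupling region.

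\begin{proof}[Proof of Theorem~\ref{t.circle}]
Define
\[
D(\beta):=\frac{8\pi^2}r\beta^2e^{-\mu\beta},\qquad F(\beta):=\int_1^\beta\frac{du}{D(u)}=\big(1+O(\beta^{-1})\big)\frac{r(r+1)}{16\pi^4\beta^2}\,e^{\mu\beta}.
\]
By Lemma~\ref{l.init}, Proposition~\ref{p.track} applies to $g=w_\beta$, with $\beta_0=\beta+c_S+O(1/\beta)$. The last error term in \eqref{e.flow} is $\beta_n^3e^{-2\nu\beta_n}$. It is negligible, because
\[
\frac{2\nu}{\mu}=\frac{2(r^2-1)}{r^2}>1.
\]
Indeed, Lemma~\ref{l.cons} now gives, for $n<n_*$,
\begin{equation}\label{e.drift}
\beta_{n+1}=\beta_n-D(\beta_n)\big(1+O(e^{-c\beta_n})\big)+O(\theta^nt_0).
\end{equation}

Fix $t_*$ small and let $\beta$ be large. By \eqref{e.drift}, $\beta_n\le\beta_0+Ct_0$ for all $n\le n_*$. Put $n_1=\lceil\beta_0^2\rceil$. Since $n_1D(\beta_0-1)=o(t_0)$, induction gives $\beta_n=\beta_0+O(t_0)$ for $n\le n_1$. In particular $n_1<n_*$.

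For $n_1\le n<n_*$ we have $\theta^nt_0\le\theta^{\beta_0^2}\le D(\beta_n)e^{-c\beta_n}$, so the last term of \eqref{e.drift} is absorbed by the preceding one. As $\log D$ is Lipschitz on $[1,\infty)$, it follows that
\begin{equation}\label{e.unit}
F(\beta_n)-F(\beta_{n+1})=1+O(e^{-c\beta_n}),\qquad n_1\le n<n_*.
\end{equation}
We choose $t_*$ so small that the right side lies in $[1/2,2]$. Then $n_*<\infty$, and at most $2F(\beta_0/2)+1$ of these indices have $\beta_n\le\beta_0/2$. Summing \eqref{e.unit} yields
\[
F(\beta_{n_1})-F(\beta_{n_*})=(n_*-n_1)\big(1+O(e^{-c\beta_0/2})\big)+O\big(F(\beta_0/2)\big).
\]
Here $F(\beta_{n_*})=O(1)$ and $\beta_{n_1}=\beta+c_S+O(1/\beta)$. Therefore
\begin{equation}\label{e.nstar}
n_*=\big(1+O(\beta^{-1})\big)F(\beta+c_S).
\end{equation}

By \eqref{e.tube}, $R^{n_*}w_\beta$ lies in the set $\mathcal C$ of nonnegative $g\in\X$ of mass one such that $\|g-p_t\|_t\le Ct$ for some $t\in[t_*,2t_*]$. This set does not depend on $\beta$, and it is compact for the supremum norm by Arzel\`a--Ascoli. Its elements satisfy $g(o)\ge c\,t_*^{-1/2}$, so they are nonconstant weights if $t_*$ is small. By Proposition~\ref{p.strong}, $\log m$ is bounded on $\mathcal C$. Hence
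\[
\log\frac1{m(w_\beta)}=n_*\log r-\log m(R^{n_*}w_\beta)=n_*\log r+O(1),
\]
and \eqref{e.nstar} completes the proof.
\end{proof}

\section{Extensions and limitations}\label{s.ext}

\subsection{Comparing actions}
In the curved case, let $w_\beta$ and $w'_\beta$ be admissible families with constants $c_S$ and $c_{S'}$. Since $\Phi$ is positive and uniformly continuous, Theorem~\ref{t.main}(c) gives
\[
\lim_{\beta\to\infty}\frac{m(w_\beta)}{m(w'_{\beta+c_S-c_{S'}})}=1.
\]
Thus the action affects the leading asymptotics only through the explicit shift \eqref{e.cS}.

\subsection{The opposite order of operations}
The recursion is also used in the form $\hat Rg\propto(g^r)^{*r}$. Then $\hat R^ng\propto(R^{n-1}(g^r))^{*r}$, so the mass of $g$ for $\hat R$ equals the mass of the normalized weight $g^r$ for $R$. For $w_\beta\propto e^{-\beta S}$, both mass formulas therefore hold for $\hat R$ with $\beta$ replaced by $r\beta$.

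\subsection{What is not proved}
We do not determine whether $\Phi$ is constant. Reducible spaces such as $U(N)$ have several marginal couplings, and are not covered. Our results concern the recursion and the hierarchical models on which it is exact, and we make no claim about models on $\Z^2$ or $\Z^4$.

\appendix
\section{Facts about the heat kernel}\label{s.app}

Fix a smooth radial cutoff $\chi$ on $\R^d$, equal to $1$ near $0$ and supported inside the injectivity radius. For an invariant function $f$ on $\R^d$, define $f^{[t]}\in\X$ by
\begin{equation}\label{e.resc}
f^{[t]}(\exp X):=t^{-d/2}\chi(X)f(X/\sqrt t),
\end{equation}
extended by zero. Let $\Theta(X)$ be the Jacobian of $\exp$ at $X$. We use the classical small time expansion in the following form.

\begin{thm}[{\cite[Section 2.5]{BGV}}]\label{t.heat}
There are smooth invariant functions $U_j$, defined near the support of $\chi$, with the following property. For all $k$ and $N$, and all sufficiently large $J$, the difference between $p_t$ and the function
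\[
\exp X\longmapsto\chi(X)\gamma_t(X)\sum_{j\le J}t^jU_j(X)
\]
is $O(t^N)$ uniformly on $M$, together with its derivatives of order at most $k$ in space and time. Moreover $U_0=\Theta^{-1/2}$ and
\[
\frac{U_1(X)}{U_0(X)}=\int_0^1V(sX)\,ds,\qquad V:=\frac{\Delta U_0}{2U_0}.
\]
\end{thm}

Say that a family $f_t\in\X$ \emph{has an expansion} if there are $\sigma>0$ and invariant polynomials $\pi_j$ such that, for all $J$ and $k$,
\[
\Big\|(t\partial_t)^k\Big(f_t-\sum_{j<J}t^j(\gamma_\sigma\pi_j)^{[t]}\Big)\Big\|_t=O(t^J).
\]
The functions $U_j$ are even. Taylor expansion of $U_j(\sqrt t\,x)$ thus shows that $p_{\sigma t}$, for fixed $\sigma$, and $p_{t^+}$ have expansions. By \eqref{e.alg}, the class of such families is closed under $(f_t,g_t)\mapsto t^{d/2}f_tg_t$. Their integrals over $M$ have differentiable expansions in powers of $t$. All coefficients may be computed with formal power series.

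A family with an expansion is bounded in $\|\cdot\|_t$, together with its $t\partial_t$-derivatives. Its $L^1$ mass outside the ball of radius $\rho\sqrt t$ about $o$ tends to $0$ as $t\to0$ and then $\rho\to\infty$.

It remains to compute the first coefficients. Let $J_X=\mathrm{Rm}(\cdot,X)X$ be the Jacobi operator, so that $\tr J_X=\kappa|X|^2$, and let $Q(X)=\tr J_X^2$. On a symmetric space, $\Theta(X)=\det(\sin\sqrt{J_X}/\sqrt{J_X})$. Hence
\[
f:=\log U_0=\frac\kappa{12}|X|^2+\frac{Q(X)}{360}+O(|X|^6).
\]
Wick's formula and the first Bianchi identity give $\E Q(\xi)=d\kappa^2+\frac32|\mathrm{Rm}|^2$. Put $q=\E Q(\xi)/d$.

Let $\Delta_0$ be the Euclidean Laplacian. Then $\Delta_0Q$ is an invariant quadratic form, and $\E\Delta_0Q(\xi)=4\E Q(\xi)$. So $\Delta Q=4q|X|^2+O(|X|^4)$. Also
\[
\Delta|X|^2=2d+2X\cdot\nabla\log\Theta=2d-\tfrac23\kappa|X|^2+O(|X|^4).
\]
Therefore
\[
V=\tfrac12\big(\Delta f+|\nabla f|^2\big)=\frac{d\kappa}{12}+\Big(\frac q{180}-\frac{\kappa^2}{72}\Big)|X|^2+O(|X|^4).
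\]
By Theorem~\ref{t.heat}, $U_1/U_0=d\kappa/12+a_1|X|^2+O(|X|^4)$, where
\begin{equation}\label{e.q}
a_1=\frac{2q-5\kappa^2}{1080},\qquad\text{and in the curved case }q=\kappa^2\Big(1+\frac{3\omega}2\Big).
\end{equation}
We conclude that, as a formal series in $t$ and up to a factor independent of $x$,
\begin{equation}\label{e.formal}
p_{\sigma t}(\exp(\sqrt t\,x))\propto\gamma_\sigma(x)\exp\Big(\frac{\kappa t}{12}|x|^2+t^2\Big(\frac{Q(x)}{360}+\sigma a_1|x|^2\Big)+O(t^3)\Big).
\end{equation}

\end{document}
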